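# Doubling subsets detect finite representability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every infinite-dimensional Banach space $X$ contains a compact doubling set with the following property. If $Y$ is superreflexive or $Y=L_1$, the set embeds bi-Lipschitzly into $Y$ exactly when $X$ is crudely finitely representable in $Y$. We also prove an explicit lower bound for dimension reduction of $n$-point doubling subsets of Hilbert space.

## 1. Introduction

All spaces are real, and $c_Y(M)$ denotes the infimal distortion of an embedding of $M$ into $Y$. A space $X$ is *crudely finitely representable* in $Y$ if its finite-dimensional subspaces embed linearly into $Y$ with uniformly bounded distortion.

### Previous results

For $q>2$, Lafforgue and Naor [LN] and Bartal, Gottlieb and Neiman [BGN] found doubling subsets of $\ell_q$ that embed into no $\mathbb R^d$. Baudier, Świȩcicki and Swift [BSS] gave an elementary proof. The methods of [LN, BSS] also exclude $p$-uniformly convex targets for $2\le p<q$, with distortion $\Omega((\log n)^{1/p-1/q})$ on $n$ points. The set of [LN] does not embed into $L_1$ either, by [NY]. Laakso's graphs give a doubling subset of $L_1$ that embeds into no uniformly convex space [La, GNRS].

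In September 2026, OpenAI [O] solved the Lang–Plaut problem [LP]: every infinite-dimensional Banach space contains a compact doubling set that embeds into no *finite-dimensional* normed space. That proof uses compactness and gives no rate.

### New results

**Theorem 1.** There is an absolute constant $\lambda$ such that every infinite-dimensional Banach space $X$ contains a compact $\lambda$-doubling set $\mathcal K_X$ with the following property. If $Y$ is superreflexive or $Y=L_1$, then
$$\sup_{S\subset \mathcal K_X\text{ finite}}c_Y(S)=\sup_{F\subset X\text{ finite}}c_Y(F),$$
and $\mathcal K_X$ embeds bi-Lipschitzly into $Y$ if and only if $X$ is crudely finitely representable in $Y$.

Finite-dimensional $Y$ gives the theorem of [O], and hence Theorem 1 of [BSS]. The other qualitative obstructions above are also special cases.

Recall that $X$ is crudely finitely representable in $L_p$ exactly when it is isomorphic to a subspace of some $L_p(\mu)$. The classical description of the spaces $\ell_q$ with this property [AK, §6.4] gives the following.

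**Corollary 2.** Let $1\le p,q<\infty$.

1. $\mathcal K_X$ embeds into $L_p$ if and only if $X$ is isomorphic to a subspace of some $L_p(\mu)$. In particular, a Banach space is isomorphic to a Hilbert space if and only if all its doubling subsets embed into Hilbert space.
2. $\mathcal K_{\ell_q}$ embeds into $L_p$ if and only if $q\in\{2,p\}$ or $p<q<2$.

To my knowledge, no doubling obstruction was known for $2<q<p$ or for $1<q<\min\{p,2\}$.

**Theorem 3.** There are absolute constants $\lambda,c>0$ such that, for every $n\ge3$, every infinite-dimensional Banach space contains an $n$-point $\lambda$-doubling set whose embeddings with distortion $D$ into $d$-dimensional normed spaces all satisfy
$$(10D)^d\ge c(\log\log n)^{1/8}.$$

Thus bounded distortion requires $d=\Omega(\log\log\log n)$. I know of no earlier explicit rate for Hilbert space, or for $\ell_q$ with $1<q<2$. I do not claim that this rate is sharp. For $\ell_q$ with $q>2$, the rates of [LN, BGN, BSS] remain better.

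### Sources of the method

Three ideas come from [O]: coloured strips of two different widths, the successive maximization of two energies, and the comparison of offsets at crossings. The energy argument descends from the self-improvement method used in [La, BSS].

We use an arbitrary finite configuration as the set of offsets, and we replace the maximization by a finite iteration. We also join strips by ramps, whose cost in Hilbert space is only quadratic. This gives the rate in Theorem 3.

The crossing argument relies on uniform convexity. For $L_1$ we replace it by a four-dimensional construction, random colourings and a gluing of cut measures. The use of monotone cuts there is inspired by [CK, LR, LS].

### Conventions

We call a space *$\lambda$-doubling* if, for every $\rho>0$, every subset with diameter at most $2\rho$ and mutual distances greater than $\rho/2$ has at most $\lambda$ points. This implies the usual covering condition and passes to subsets. *Uniformly doubling* means doubling with an absolute constant. Unions of boundedly many such sets, and images under maps of bounded distortion, are again uniformly doubling.

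Constants in $O(\cdot)$ are absolute unless a subscript is shown. We write $[N]=\{1,\dots,N\}$.

## 2. Reduction to a finite statement

A *$D$-embedding* is a map $f$ with $\|z-z'\|/D\le\|f(z)-f(z')\|\le\|z-z'\|$. A *$(D,\varepsilon)$-copy* of $F=(a_1,\dots,a_N)$ is a tuple $(b_1,\dots,b_N)$ with
$$\|a_i-a_j\|/D-\varepsilon\le\|b_i-b_j\|\le\|a_i-a_j\|+\varepsilon\qquad(i,j\in[N]).$$

For $p\ge2$ and $0<\kappa\le1$, let $\mathcal U(p,\kappa)$ be the class of spaces $Y$ with an equivalent norm $\|\cdot\|_0\le\|\cdot\|$ such that every finitely valued random vector $Z$ satisfies
$$\mathbb E\|Z\|_0^p\ge\|\mathbb EZ\|_0^p+\kappa\,\mathbb E\|Z-\mathbb EZ\|^p.\tag{1}$$

By John's theorem, every $d$-dimensional space lies in $\mathcal U(2,1/d)$. By Pisier's theorem [P], a superreflexive space has an equivalent norm satisfying
$$\Big\|\frac{u+v}2\Big\|_0^p+c\|u-v\|_0^p\le\frac{\|u\|_0^p+\|v\|_0^p}2$$
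for some integer $p\ge2$ and some $c>0$. Taking $u=Z$, $v=\mathbb EZ$ and using Jensen's inequality shows that it lies in some $\mathcal U(p,\kappa)$.

**Proposition 4.** Let $X$ be infinite-dimensional, let $F=(a_1,\dots,a_N)$ lie in its unit ball, and let $N\ge2$ and $0<\varepsilon\le1$.

**(a)** For each $p,\kappa$ there is a finite uniformly doubling $S\subset X$ such that, for all $D\ge1$ and $Y\in\mathcal U(p,\kappa)$, if $S$ has a $D$-embedding into $Y$, then $Y$ contains a $(D,\varepsilon)$-copy of $F$. If $X$ is a Hilbert space and $p=2$, one can take
$$\log\log|S|=O(\Delta\log\Delta),\qquad \Delta=N^4/(\kappa\varepsilon^2).$$

**(b)** There is a finite uniformly doubling $S\subset X$ for which the same implication holds with $Y=L_1$.

**Proof of Theorem 1.** For each $N$, choose countably many $N$-tuples in the unit ball of $X$ whose distance matrices are dense among those of all such tuples. Apply both parts of Proposition 4 to these tuples, with all admissible integer values of $p$, $1/\kappa$ and $1/\varepsilon$. List the resulting sets as $S_1,S_2,\dots$.

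Fix a unit vector $e$. Translate and rescale $S_n$ into the ball $B(4^{-n}e,4^{-n}/10)$, and put $\mathcal K_X=\{0\}\cup\bigcup_nS_n$. This set is compact. The distance from a point of $S_n$ to $0$, or to a point of a later set, lies in $[4^{-n}/2,\,2\cdot4^{-n}]$.

Suppose $Z\subset\mathcal K_X$ has diameter at most $2\rho$, has mutual distances greater than $\rho/2$, and meets at least two of the pieces. If $n$ is the least index it meets, then $4^{-n}\le4\rho$. So $Z$ has at most one point outside $S_n\cup S_{n+1}\cup S_{n+2}$. Hence $\mathcal K_X$ is uniformly doubling.

If the left supremum in the theorem is less than $D$, every finite tuple in the unit ball of $X$ has $(D,\varepsilon)$-copies in $Y$ for all $\varepsilon$. The right supremum is then at most $D$. This proves the equality.

It is classical that the right supremum is finite exactly when $X$ is crudely finitely representable in $Y$ (Ribe's theorem, in the form given by [HM]; see [BL, Chapters 7 and 10]). This gives the "only if" direction.

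Conversely, if that supremum is less than $D$, take a $D$-embedding of each $S_n$. Translate its image into $B(4^{-n}e',4^{-n}/5)$, where $e'\in Y$ is a fixed unit vector, and send $0$ to $0$. Distances between different pieces again lie in $[4^{-n}/2,\,2\cdot4^{-n}]$, so the resulting map is bi-Lipschitz. ∎

**Proof of Theorem 3.** Apply Proposition 4(a) to $N$ orthonormal vectors in $\ell_2$, with $p=2$ and $\varepsilon=\kappa=1/N$. Then $\log\log|S|=O(N^8)$.

Suppose $S$ has a $D$-embedding into a $d$-dimensional space $Y$, and $(5D)^d<N$. Then $Y\in\mathcal U(2,1/N)$ and $\varepsilon\le1/(5D)$. So $Y$ contains $N$ points with mutual distances in $[1/D,2]$. Comparing volumes gives $N\le(1+4D)^d$, a contradiction. Thus $(5D)^d\ge N$.

For large $n$, take $N$ of order $(\log\log n)^{1/8}$ with $|S|\le n$. By Dvoretzky's theorem, $S$ embeds with distortion at most $2$ into any infinite-dimensional space. Add points on a line to reach exactly $n$ points. Small $n$ are covered by decreasing $c$. ∎

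The rest of the paper proves Proposition 4.

## 3. Trees of cells

### Two energies

**Lemma 5.** Let $0<\delta\le1$, let $m>2/\delta$ be an integer, and let $\gamma_0,\dots,\gamma_m>0$ satisfy $\gamma_t\le\delta\gamma_{t+1}/4$. Let $k>2/\gamma_0$ be an integer. Consider a finite rooted tree with all leaves at depth $km$.

There are no functions $\alpha,\beta$ from the tree to $[0,1]$ such that every non-leaf $Q$, of depth congruent to $t\in\{0,\dots,m-1\}$ modulo $m$, satisfies both of the following.

- **(E1)** Some child $Q'$ has $\alpha(Q')\ge\alpha(Q)-\gamma_0/(2m)$.
- **(E2)** If all children have $\alpha(Q')\le\alpha(Q)+\gamma_t$, then some probability distribution on the children satisfies
$$\mathbb E\beta(Q')\ge\beta(Q)+\delta,\qquad \mathbb E\alpha(Q')\ge\alpha(Q)-\delta\gamma_{t+1}/4.$$

**Proof.** Suppose such functions exist, and let $M_j$ be the maximum of $\alpha$ at depth $j$. By (E1), $M_{j+1}\ge M_j-\gamma_0/(2m)$. There is $0\le l<k$ such that
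$$M:=\max_{lm\le j\le(l+1)m}M_j\le M_{lm}+\gamma_0.$$
Otherwise $M_{(l+1)m}\ge M_{lm}+\gamma_0/2$ for every $l$, and $M_{km}>1$.

Choose $Q_0$ at depth $lm$ with $M-\alpha(Q_0)\le\gamma_0$. Suppose that $t<m$ and that $Q_t$, at depth $lm+t$, satisfies $M-\alpha(Q_t)\le\gamma_t$. Then (E2) applies to $Q_t$.

The nonnegative variable $M-\alpha(Q')$ has mean at most $\delta\gamma_{t+1}/2$. It therefore exceeds $\gamma_{t+1}$ with probability at most $\delta/2$. Since $\beta\le1$, some child $Q_{t+1}$ satisfies
$$M-\alpha(Q_{t+1})\le\gamma_{t+1},\qquad\beta(Q_{t+1})\ge\beta(Q_t)+\delta/2.$$
After $m$ steps we get $\beta(Q_m)>1$, a contradiction. ∎

### The common construction

Let $E\ne\{0\}$ be a finite-dimensional subspace of $X$ containing $F$. Five applications of Mazur's lemma on basic sequences give unit vectors $\eta_1,\dots,\eta_4,\zeta$ such that, for an absolute $c>0$,
$$\Big\|e+\sum_i y_i\eta_i+z\zeta\Big\|\ge c\max\{\|e\|,|y_1|,\dots,|y_4|,|z|\}\qquad(e\in E).\tag{2}$$

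A *cell of size $s$* is one of the following:

- in Section 4, a parallelogram $o+s([0,1]\xi+[0,1]\eta_1)$, where $\xi\in E$ is a unit vector;
- in Section 5, a cube $o+s\sum_{i=1}^4[0,1]\eta_i$.

Starting from a cell of size $1$ with $o=0$, we build a tree of depth $km$. Its parameters are integers $1/\tau$ and $W_0,\dots,W_{m-1}$, all larger than a suitable absolute constant. A cell of depth congruent to $t$ modulo $m$ uses
$$W=W_t,\qquad r=r_t\le\tau/W,\qquad h=\tau r.$$
When describing or analysing one step, we rescale the source and the target so that the parent $Q$ has size $1$.

In each construction we specify finitely many cells of size $h$, called *tiles*, with the following properties.

- **(T1)** The tiles cover $Q$, lie in its closed $r$-neighbourhood, and have the same $\zeta$-coordinate as $Q$.
- **(T2)** Their union is uniformly doubling.
- **(T3)** They split into at most $48$ classes, and distinct tiles in one class are at distance $\Omega(h)$.

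The *children* of $Q$ are obtained by translating the tiles in class number $l$ by $l\tau h\zeta$. Let $S$ be the union, over all leaves, of the coordinate grid whose mesh is $\tau$ times the size of the leaf.

The following observation will verify (T2). Divide $Q$ into a grid of boxes with sides at least $r$, and translate each box by a vector of norm at most $r$. The resulting *stepped sheet* is uniformly doubling. Indeed, at scales $\rho\ge8r$, undoing the translations moves points by at most $\rho/8$. At smaller scales, a set of diameter $2\rho$ meets only $O(1)$ translated boxes.

**Lemma 6.** The set $S$ is uniformly doubling. Every point of a cell or tile of size $s$ is within $O(\tau s)$ of $S$.

**Proof.** By (2) and (T3), siblings of size $s$ are at distance at least $c_1\tau s$, with $c_1>0$ absolute. Put $\bar r=\max_t r_t$. By (T1) and a geometric sum, all descendants of a cell of size $s$ lie within $4\bar rs$ of it. Since the $W_t$ are large, we may assume $\bar r\le c_1\tau/128$.

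Let $Z\subset S$ have diameter at most $2\rho$ and mutual distances greater than $\rho/2$. Assign each point of $Z$ to a leaf containing it, and let $Q$ be the deepest common ancestor of these leaves. If $Q$ is a leaf, then $|Z|=O(1)$ because $\dim Q\le4$.

Otherwise, let $s$ be the size of the children of $Q$. Two points of $Z$ descend from different children, so
$$2\rho\ge c_1\tau s-8\bar rs\ge c_1\tau s/2.$$
We can therefore move each point of $Z$ into a child of $Q$ by at most $4\bar rs\le\rho/8$. The new set has diameter at most $3\rho$ and mutual distances greater than $\rho/4$. It lies in $48$ translates of the set in (T2), so $|Z|=O(1)$.

Finally, each point of a non-leaf cell is within $48\tau s'$ of a child, where $s'$ is the size of that child. Summing along a branch proves the second claim for cells. It follows for tiles, since a tile of size $s$ is moved by at most $48\tau s$ to form a child. ∎

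Given a $D$-embedding $f:S\to Y$, let $g(z)$ be the value of $f$ at a nearest point of $S$, with ties broken by a fixed order. Then $g$ is Borel and finitely valued. For points in cells or tiles of size at most $s$, Lemma 6 gives
$$\|z-z'\|/D-O(\tau s)\le\|g(z)-g(z')\|\le\|z-z'\|+O(\tau s).\tag{3}$$

In both constructions the tiles lie on three sheets, labelled $0,H,V$. We write $\mathbb E_*$ for the uniform average over the children $Q'$ coming from sheet $*$.

## 4. Proof of Proposition 4(a)

### The tiles

Put $r=\tau/(3NW)$. Let $j(y)\in[N]$ be congruent to $1+\lfloor y/r\rfloor$ modulo $N$. Let $\psi:\mathbb R\to E$ be the $\tau$-periodic function that is affine between consecutive multiples of $Wr$ and takes there the successive values
$$0,a_1,a_1,0,a_2,a_2,0,\dots,0,a_N,a_N,0.$$
The interval between the two listed occurrences of $a_i$ is a *plateau of colour $i$*. For $(x,y)\in[0,1]^2$ define
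$$\Phi^0=o+x\xi+y\eta_1,\qquad\Phi^H=\Phi^0+ra_{j(y)},\qquad\Phi^V=\Phi^0+r\psi(x).$$

The tiles on sheets $0$ and $H$ are the closed cells corresponding to the squares of the grid of mesh $h$.

For sheet $V$, consider the polygonal curve $\Gamma(x)=x\xi+r\psi(x)$, $x\in[0,1]$. Cut each of its $1/(Wr)$ affine pieces, from the left, into segments of length exactly $h$, discarding a remainder shorter than $h$. The tiles are the sets $o+I+[lh,(l+1)h]\eta_1$, where $I$ is such a segment and $0\le l<1/h$ is an integer.

The total discarded length is at most $\tau$, and sheet $V$ has at most $2h^{-2}$ tiles. Over a plateau, its tiles correspond exactly to grid squares.

Since $r\psi$ is $(1/W)$-Lipschitz, $\Gamma$ and $\Phi^V$ are bi-Lipschitz with absolute constants. Sheet $H$ is a stepped sheet. This gives (T1) and (T2). For (T3), classify tiles by their sheet, the parity of their row, and the parity of their position in the row.

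The length of $\Gamma$ is
$$\Lambda=\frac1{3N}\sum_i\big(\|\xi+a_i/W\|+1+\|\xi-a_i/W\|\big)\in[1,1+\omega(W)],$$
where we take $\omega(W)=W^{-2}$ if $X$ is a Hilbert space and $\omega(W)=W^{-1}$ otherwise.

### Mean derivatives

Fix a $D$-embedding of $S$ into $Y$. For a cell $Q$ of size $s$, put
$$A(Q)=\frac1s\int_0^1\big[g(o+s\xi+sy\eta_1)-g(o+sy\eta_1)\big]\,dy,$$
$$B(Q)=\frac1s\int_0^1\big[g(o+sx\xi+s\eta_1)-g(o+sx\xi)\big]\,dx.$$
By (3), these vectors have norm at most $2$. They change by $O(\tau)$ when a tile is translated to form a child.

Write $A,B$ for their values at $Q$, and $A',B'$ for their values at a child. We claim that
$$\begin{gathered}\mathbb E_0A'=A+O(\tau),\qquad\mathbb E_HA'=A+O(\tau),\qquad\mathbb E_0B'=B+O(\tau),\\ \mathbb E_VA'=A+O(\omega(W)+\tau),\qquad\mathbb E_VB'=B+O(1/W+\tau).\end{gathered}\tag{4}$$

The first three formulas follow by telescoping along rows or columns. The offset on sheet $H$ changes the boundary values by only $O(r)$.

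On sheet $V$, the rows also telescope, and $\psi(0)=\psi(1)=0$. The discarded pieces contribute $O(h/(Wr))=O(\tau)$. Each row has $(\Lambda-O(\tau))/h$ tiles. Hence
$$\mathbb E_VA'=\frac{A+O(\tau)}{\Lambda-O(\tau)},$$
which gives the fourth formula.

Telescoping along columns shows that $\mathbb E_VB'$ is, up to $O(\tau)$, the average of $g\Phi^0(x,1)-g\Phi^0(x,0)$ with respect to normalized arclength on the retained segments. As a measure in $x$, this is within $O(1/W+\tau)$ of Lebesgue measure in total variation. This gives the last formula.

### Recovering the configuration

**Lemma 7.** There is an absolute $c_2\in(0,1)$ such that $Y$ contains a $(D,\varepsilon)$-copy of $F$ whenever some non-leaf cell satisfies $NW\tau\le c_2\varepsilon$ and
$$\mathbb E_*\|A'-A\|\le\frac{c_2\varepsilon}{N^2W}\quad(*=0,H),\qquad\mathbb E_*\|B'-B\|\le\frac{c_2\varepsilon}{N^2}\quad(*=0,V).$$

**Proof.** For a grid square $q$, write $q^*$ for the corresponding child from sheet $*$. Put
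$$\Delta_1(q)=\|A(q^0)-A\|+\|A(q^H)-A\|.$$
Put $\Delta_2(q)=\|B(q^0)-B\|+\|B(q^V)-B\|$ if $q$ lies over a plateau, and $\Delta_2(q)=0$ otherwise. The mean of $W\Delta_1+\Delta_2$ is at most $5c_2\varepsilon/N^2$.

The unit square is tiled by period blocks of width $3NWr$ and height $Nr$. Choose a block on which the same bound on the mean holds. Within this block choose:

- for each $j$, a row of grid squares of colour $j$ on which $W\Delta_1$ has mean at most $5c_2\varepsilon/N$;
- for each $i$, a column of grid squares over the plateau of colour $i$ on which $\Delta_2$ has mean at most $15c_2\varepsilon/N$.

Let $y=y_j$ and $x=x_i$ be their midlines, and set $U^*=(g\Phi^*-g\Phi^0)/r$.

A chosen row has $3NWr/h$ squares. Averaging across its height, or moving to a grid line along it, changes $U^H$ by $O(h/r)=O(\tau)$. Telescoping therefore bounds the oscillation of $U^H(\cdot,y_j)$ in the block by
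$$\frac hr\sum_{q\text{ in the row}}\big(\Delta_1(q)+O(\tau)\big)+O(\tau)=O(c_2\varepsilon).$$
A chosen column has $Nr/h$ squares. The same argument bounds the oscillation of $U^V(x_i,\cdot)$ by $O(c_2\varepsilon)$.

Since $\Phi^H(x_i,y_i)=\Phi^V(x_i,y_i)$, we may set $b_i=U^H(x_i,y_i)=U^V(x_i,y_i)$. Then
$$b_i-b_j=\frac{g\Phi^V(x_i,y_j)-g\Phi^H(x_i,y_j)}r+O(c_2\varepsilon).$$
The two source points differ by $r(a_i-a_j)$. Apply (3) and take $c_2$ small. ∎

### Parameters and conclusion

Let $K$ be a sufficiently large constant depending only on $p$. Set
$$\delta=\frac\kappa2\Big(\frac{c_2\varepsilon}{4N^2}\Big)^p,\qquad m=\lfloor2/\delta\rfloor+1,\qquad\gamma_m=1.$$
For $t=m-1,\dots,0$, let $W_t$ be the least integer with $W_t\ge K/\delta$ and $\omega(W_t)\le\delta\gamma_{t+1}/K$, and put
$$\gamma_t=\min\{\delta\gamma_{t+1}/4,\ \delta W_t^{-p}\}.$$
Finally, let $k=\lfloor2/\gamma_0\rfloor+1$ and $1/\tau=\lceil Km/\gamma_0\rceil$. These choices do not depend on $Y$, $D$ or the embedding. They ensure that $\tau\le\delta/(KW_t)$, and in particular $NW_t\tau\le c_2\varepsilon$.

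Suppose that $Y$ contains no $(D,\varepsilon)$-copy of $F$. We verify the conditions of Lemma 5 for
$$\alpha(Q)=\|A(Q)/2\|_0^p,\qquad\beta(Q)=\|B(Q)/2\|_0^p.$$
By (1) and (4), $\mathbb E_0\alpha(Q')\ge\alpha(Q)-O_p(\tau)$. This gives (E1).

Assume the hypothesis of (E2). For $*=0,H$, formulas (1) and (4) give
$$\kappa2^{-p}\big(\mathbb E_*\|A'-\mathbb E_*A'\|\big)^p\le\gamma_t+O_p(\tau)\le2\delta W^{-p}.$$
Thus $\mathbb E_*\|A'-\mathbb E_*A'\|\le c_2\varepsilon/(2N^2W)$. By (4), the conditions on $A'$ in Lemma 7 hold.

A condition on $B'$ must therefore fail for some $*\in\{0,V\}$. For this sheet, (4) gives $\mathbb E_*\|B'-\mathbb E_*B'\|\ge c_2\varepsilon/(2N^2)$. Using (1) and (4) again,
$$\mathbb E_*\beta(Q')\ge\beta(Q)+2\delta-O_p(1/W+\tau)\ge\beta(Q)+\delta,$$
$$\mathbb E_*\alpha(Q')\ge\alpha(Q)-O_p(\omega(W)+\tau)\ge\alpha(Q)-\delta\gamma_{t+1}/4.$$
This is (E2), contradicting Lemma 5.

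It remains to bound $|S|$ when $X$ is a Hilbert space and $p=2$. Then $W_t^2=O(\delta^{-2}\gamma_{t+1}^{-1})$, so $\gamma_t=\Omega(\delta^3\gamma_{t+1})$. Since $1/\delta=O(\Delta)$, we obtain $\log(1/\gamma_0)=O(\Delta\log\Delta)$.

Hence $k$, $m$, $1/\tau$ and all the values of $1/h$ are at most $\exp(O(\Delta\log\Delta))$. The claimed bound follows from
$$|S|\le(4h_{\min}^{-2})^{km}(1+1/\tau)^2.\qquad∎$$

## 5. Proof of Proposition 4(b)

In this section, $|v|$ denotes the $\ell_1$ norm of a vector in $\mathbb R^2$ or $\mathbb R^4$.

### Sampling cut measures

A *cut measure* on a finite set $Z$ is a nonnegative weight $\nu$ on its nonempty proper subsets. Write $\|\nu\|$ for its $\ell_1$ norm, and put
$$d_\nu(z,z')=\sum_U\nu(U)\,|1_U(z)-1_U(z')|.$$
The pseudometrics induced by maps $Z\to L_1$ are exactly the $d_\nu$. We have
$$|d_\nu-d_{\nu'}|\le\|\nu-\nu'\|,\qquad\|\nu\|\le|Z|\max d_\nu.$$
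To *restrict* $\nu$ to $Z'\subset Z$, push it forward by $U\mapsto U\cap Z'$ and discard $\varnothing$ and $Z'$.

For a pseudometric $d$ on a finite set $P\subset\mathbb R^2$, its *defect* is
$$\operatorname{def}(d)=\sum\big(d(u,u')+d(u',u'')-d(u,u'')\big),$$
summed over triples of distinct points with $u'\in[u,u'']$. The defect is linear in $d$. The defect of a map is that of the induced pseudometric.

**Lemma 8.** Given $N,T\in\mathbb N$, $R\ge1$ and $\varepsilon_0>0$, there exist

- an integer $L$ and a colouring $\chi:\mathbb Z^2\to[N]$, $L$-periodic in each coordinate, in which each colour has density at least $1/(2N)$,
- a finite set $P$ with $P^\circ:=[L]^2\subset P\subset\mathbb Q^2\cap[1,L]^2$, and
- a number $\theta>0$,

with the following property. Let $\nu$ be a cut measure on $P\times[T]$ that has defect at most $\theta$ on each layer $P\times\{l\}$ and satisfies
$$d_\nu((u,l),(u',l'))\le R(1+|u-u'|).$$
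Let $\nu_u$ be its restriction to $\{u\}\times[T]$, viewed as a cut measure on $[T]$. Then, for every translate $\chi'$ of $\chi$ and every colour $i$,
$$\Big\|\operatorname*{avg}_{u\in P^\circ,\ \chi'(u)=i}\nu_u-\operatorname*{avg}_{u\in P^\circ}\nu_u\Big\|\le\varepsilon_0.$$

**Proof.** Call a subset of $P^\circ$ a *half* if it is the trace of a half-plane. There are $O(L^4)$ halves, and the complement of a half is a half. Call an intersection of $T$ halves an *atom*.

Colour $(\mathbb Z/L\mathbb Z)^2$ independently and uniformly. Hoeffding's inequality and a union bound give a colouring such that, for all atoms $I$, translates $\chi'$, colours $i$ and numbers $\varepsilon'>0$,
$$\big|N|I\cap\chi'^{-1}(i)|-|I|\big|\le K\sqrt{|I|\log L}\le\varepsilon'|I|+\frac{K^2\log L}{\varepsilon'}.\tag{5}$$
Here $K$ depends only on $N$ and $T$. Taking $I=P^\circ$ shows that each colour has density $(1+o(1))/N$ as $L\to\infty$.

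Next choose $P$ so that every subset of $P$ whose cut metric has zero defect meets $P^\circ$ in a half. To see that this is possible, suppose that no finite $P$ works. Compactness of $\{0,1\}^{\mathbb Q^2\cap[1,L]^2}$ then gives a set $U$ whose trace on $P^\circ$ is not a half, while both $U$ and its complement in the rational square are closed under rational convex combinations. The convex hulls of $U\cap P^\circ$ and $P^\circ\setminus U$ must meet. A feasible rational linear system has a rational solution, so some point lies in both $U$ and its complement, which is impossible.

Put
$$\bar\nu=L^{-2}\sum_{u\in P^\circ}\nu_u,\qquad\tilde\nu=NL^{-2}\sum_{u\in P^\circ,\ \chi'(u)=i}\nu_u.$$
Note that $\|\nu_u\|\le TR$. For a cut $U$ and a nonempty proper $J\subset[T]$, let
$$I(U,J)=\big\{u\in P^\circ:\{l:(u,l)\in U\}=J\big\}.$$
Then
$$\|\tilde\nu-\bar\nu\|\le L^{-2}\sum_U\nu(U)\sum_J\big|N|I(U,J)\cap\chi'^{-1}(i)|-|I(U,J)|\big|.$$

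A cut with nonzero defect on a layer has defect at least $1$ there. Such cuts have total mass at most $T\theta$, so they contribute at most $(N+1)T\theta$.

For every other cut, the sets $I(U,J)$ are atoms. If such a cut is trivial on the $4T$ points above the corners of $P^\circ$, then it is trivial on $P^\circ\times[T]$ and contributes nothing. The remaining cuts have total mass at most $4TR(1+2L)$. By (5),
$$\|\tilde\nu-\bar\nu\|\le(N+1)T\theta+\varepsilon'\|\bar\nu\|+\frac{4TR(1+2L)\,2^TK^2\log L}{\varepsilon'L^2}.$$

Finally, $\tilde\nu$ is $1+o(1)$ times the average over colour $i$, and both that average and $\bar\nu$ have norm at most $TR$. Choose $\theta$ and $\varepsilon'$ small, and then $L$ large. ∎

### The tiles

Apply Lemma 8 with $(T,R,\varepsilon_0)=(N,5,\varepsilon/2)$, obtaining $L_2,\chi_2,P_2,\theta_2$. Put
$$\varepsilon_1=\min\{\varepsilon/8,\ \theta_2/(6|P_2|^3)\}.$$
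For each integer $W$, apply Lemma 8 again with $(T,R,\varepsilon_0)=(|P_2|,\,W+2L_2+3,\,\varepsilon_1)$, obtaining $L_1,\chi_1,P_1,\theta_1$. Only this second quadruple depends on $W$.

Write $\tau=\sigma^2$, with $1/\sigma$ an integer, and put $r=\tau/W$. Let $\Phi^0:[0,1]^2\times[0,1]^2\to Q$ be the coordinate parametrization, and define
$$\Phi^H(x,y)=\Phi^0(x,y)+ra_{\chi_2(\lfloor y/r\rfloor)},\qquad\Phi^V(x,y)=\Phi^0(x,y)+ra_{\chi_1(\lfloor x/(Wr)\rfloor)}.$$
The tiles are the closed cubes on these three stepped sheets that correspond to the grid of mesh $h$. Classifying them by sheet and by four parities gives (T1)–(T3).

The parameter $\sigma$ will be chosen last. From now on, $o(1)$ tends to zero as $\sigma\to0$ with the other parameters fixed. It is uniform in the cell, the embedding, $D$ and the direction $v$ below.

### Energies

Fix a $D$-embedding of $S$ into $L_1$. For $G:[0,1]^4\to L_1$, $v\in\mathbb Z^4\setminus\{0\}$ and $\ell>0$, put
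$$e_v(G,\ell)=\frac1\ell\int_{\{z:\ z,\,z+\ell v\in[0,1]^4\}}\|G(z+\ell v)-G(z)\|\,dz.$$
For a cell $Q$ of size $s$, let $G_Q(z)=s^{-1}g(o+s\sum_iz_i\eta_i)$. By (3), $e_v(G_Q,\sigma)\le2|v|$.

Call $v\neq0$ *horizontal* if $v\in\mathbb Z^2\times\{0\}$, and *vertical* if $v\in\{0\}\times\mathbb Z^2$. Let $\pi_v$ be proportional to $2^{-|v|}$, normalized so that $\sum2|v|\pi_v=1$ over either family. Define
$$\alpha(Q)=\sum_{v\text{ horizontal}}\pi_ve_v(G_Q,\sigma),\qquad\beta(Q)=\sum_{v\text{ vertical}}\pi_ve_v(G_Q,\sigma).$$
Both take values in $[0,1]$.

Fix a non-leaf $Q$, rescaled to size $1$, and put $G^*=g\Phi^*$. Call $v$ *admissible* for sheet $H$ if it is horizontal, for sheet $V$ if it is vertical, and for sheet $0$ always. The offset is constant along admissible directions. For such $v$, subdivision of segments and (3) give
$$e_v(G^*,\ell')\le e_v(G^*,\ell)+O(|v|\ell/\ell')\qquad(\sigma h\le\ell\le\ell').\tag{6}$$

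If $v$ is admissible and $\ell$ is a fixed positive multiple of $r$, then
$$e_v(G_Q,\sigma)-o(1)|v|^2\le e_v(G^*,\ell)\le\mathbb E_*e_v(G_{Q'},\sigma)+o(1)|v|^2.\tag{7}$$
For the left inequality, replace $G_Q$ by $G^*$ at a cost of $O(r/\sigma)$ and apply (6).

For the right inequality, use (6) to pass to the scale $\sigma h$. Pairs at this scale that lie in different grid cubes have measure at most $\sigma|v|$ and contribute $O(\sigma|v|^2)$. The other pairs give the average over the tiles. Translating the tiles to the children costs $O(\tau/\sigma)$. This proves (7).

Summing (7) on sheet $0$ gives
$$\mathbb E_0\alpha(Q')\ge\alpha(Q)-o(1).\tag{8}$$
We also have, with an absolute constant $C$,
$$\mathbb E_V\alpha(Q')\ge\alpha(Q)-CW^{-1/2}-o(1).\tag{9}$$

To prove (9), let $v$ be horizontal, and use the left inequality in (7) on sheet $0$ with $\ell=\sqrt W\,r$. Pairs whose $x$-coordinates lie in different squares of the $Wr$-grid contribute $O(|v|^2/\sqrt W)$ to $e_v(G^0,\ell)$.

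For the other pairs, replace $G^0$ by $G^V$ at a cost of $O(r/\ell)=O(W^{-1/2})$. The offset is constant on the segments joining these pairs. The subdivision argument for the right inequality in (7) therefore bounds their contribution by $\mathbb E_Ve_v(G_{Q'},\sigma)+o(1)|v|^2$. Summing with the weights $\pi_v$ gives (9).

### Small energy gain gives small defect

Choose $(x_0,y_0)$ uniformly in $[0,1/2]^4$. For $u\in P_1$, $w\in P_2$ and $*\in\{H,V\}$, put
$$f_*(u,w)=r^{-1}G^*(x_0+Wru,\ y_0+rw).$$
For small $\sigma$, all these arguments lie in the unit cube.

We claim that there are constants $K_1(W)$ and $K_2$, with $K_2$ independent of $W$, such that for $\gamma,\delta>0$,
$$\mathbb E_H\alpha(Q')\le\alpha(Q)+\gamma\ \Longrightarrow\ \mathbb E\sum_{w\in P_2}\operatorname{def}f_H(\cdot,w)\le K_1(W)\gamma+o(1),\tag{10}$$
$$\mathbb E_V\beta(Q')\le\beta(Q)+\delta\ \Longrightarrow\ \mathbb E\operatorname*{avg}_{u\in P_1^\circ}\operatorname{def}f_V(u,\cdot)\le K_2\delta+o(1).\tag{11}$$

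A triple occurring in the defect on $P_1$ has the form $u,\ u+n_1v/n_0,\ u+nv/n_0$, where $v\in\mathbb Z^2\setminus\{0\}$, $n_0\ge1$ and $0<n_1<n$ are integral. Regard $v$ as horizontal and put $\ell=Wr/n_0$.

The defect of this triple is at most the sum of the $n$ successive step lengths minus the distance between the endpoints. This expression is nonnegative wherever it is defined, and the random starting point has density at most $16$. So the expected defect of the triple is at most
$$16\,\frac{n\ell}r\,\big[e_v(G^H,\ell)-e_v(G^H,n\ell)\big].$$

By (7), the bracket is at most $o(1)$ plus the gain $\mathbb E_He_v(G_{Q'},\sigma)-e_v(G_Q,\sigma)$. Also by (7), the gain in each horizontal direction $v'$ is at least $-o(1)|v'|^2$. The weighted sum of all these gains is at most $\gamma$. Hence the bracket is at most $\gamma/\pi_v+o(1)$. Summing over the triples and over $w$ proves (10).

The same argument, with $\ell=r/n_0$, bounds the expected defect of $f_V(u,\cdot)$ for each $u$. The constant depends only on $P_2$. Averaging over $u$ proves (11).

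### Gluing

**Lemma 9.** Let $\sigma$ be small. Suppose that for some $(x_0,y_0)$,
$$\sum_{w\in P_2}\operatorname{def}f_H(\cdot,w)\le\theta_1,\qquad\operatorname*{avg}_{u\in P_1^\circ}\operatorname{def}f_V(u,\cdot)\le\frac{\theta_2}{4N}.$$
Then $L_1$ contains a $(D,\varepsilon)$-copy of $F$.

**Proof.** Give $u\in P_1^\circ$ the colour $\chi_1(\lfloor x_0/(Wr)\rfloor+u)$, and give $w\in P_2$ the colour $j(w)=\chi_2(\lfloor y_0/r+w\rfloor)$. On integer points, these colourings are translates of $\chi_1$ and $\chi_2$.

Represent all distances among the values of $f_H$ and $f_V$ by one cut measure on the disjoint union of their domains. For each $u\in P_1^\circ$, restrict it to the two copies of $P_2$ indexing $f_H(u,\cdot)$ and $f_V(u,\cdot)$.

Average these restrictions over the points $u$ of colour $i$. Regard the result as a cut measure $\mu_i$ on $Z\sqcup Z_i$, where $Z=P_2$ is the $H$-copy and $Z_i=P_2\times\{i\}$ is the $V$-copy. Since each colour has density at least $1/(2N)$, the defect of $\mu_i$ on $Z_i$ is at most $\theta_2/2$.

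*Matching the restrictions to $Z$.* By (3),
$$\|f_H(u,w)-f_H(u',w')\|\le W|u-u'|+2L_2+3.$$
So Lemma 8 applies to $f_H$. It shows that all the restrictions $\mu_i|_Z$ are within $\varepsilon_1$ of a single cut measure $\bar\nu$.

Change each $\mu_i$ by at most $\varepsilon_1$ in norm so that $\mu_i|_Z=\bar\nu$ exactly. To do this, treat each nontrivial $J\subset Z$ separately. If the cuts with trace $J$ have too much mass, scale them down. If they have too little, add mass to one of them. The defect on $Z_i$ is now at most
$$\theta_2/2+3|P_2|^3\varepsilon_1\le\theta_2.$$

*Gluing along $Z$.* There is a cut measure $\mu$ on $Z\sqcup Z_1\sqcup\dots\sqcup Z_N$ whose restriction to each $Z\sqcup Z_i$ is $\mu_i$. For each nontrivial $J\subset Z$ with $\bar\nu(J)>0$, distribute the mass $\bar\nu(J)$ by choosing the traces on the $Z_i$ independently, according to the conditional laws of the $\mu_i$ given $J$.

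Then add each cut of $\mu_i$ whose trace on $Z$ is empty or full, with its original mass. Extend it to the other $Z_{i'}$ as empty or full, respectively. These added cuts are trivial on $Z\sqcup Z_{i'}$ for $i'\ne i$, so all the restrictions are correct.

*Reading off the distances.* By (3), for $w\in Z$ and small $\sigma$,
$$\|a_i-a_{j(w)}\|/D-2\varepsilon_1\le d_\mu(w,(w,i))\le\|a_i-a_{j(w)}\|+2\varepsilon_1.$$
In particular, $d_\mu(w,(w,j(w)))\le2\varepsilon_1$. Since $4\varepsilon_1\le\varepsilon/2$, whenever $j(w)=j$ we have
$$\|a_i-a_j\|/D-\varepsilon/2\le d_\mu((w,i),(w,j))\le\|a_i-a_j\|+\varepsilon/2.\tag{12}$$

Also $d_\mu((w,i),(w',i))\le|w-w'|+2\varepsilon_1$. Passing through the point $w'\in Z$ gives
$$d_\mu((w,i),(w',i'))\le|w-w'|+4+6\varepsilon_1\le5(1+|w-w'|).$$

Thus Lemma 8 applies to the restriction of $\mu$ to $P_2\times[N]$. Define
$$\bar d(i,j)=\operatorname*{avg}_{w\in P_2^\circ}d_\mu((w,i),(w,j)).$$
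This is an $L_1$ pseudometric on $[N]$. By Lemma 8, $\bar d(i,j)$ is within $\varepsilon/2$ of the same average taken only over the points $w$ of colour $j$. By (12), $\bar d$ therefore defines a $(D,\varepsilon)$-copy of $F$. ∎

### Parameters and conclusion

Choose $0<\delta\le1$ with $K_2\delta\le\theta_2/(16N)$. This choice does not involve $W$. Put $m=\lfloor2/\delta\rfloor+1$ and $\gamma_m=1$.

For $t=m-1,\dots,0$, choose $W_t$ large enough for Section 3 and such that $CW_t^{-1/2}\le\delta\gamma_{t+1}/8$. Then choose $\gamma_t>0$ with
$$\gamma_t\le\delta\gamma_{t+1}/4,\qquad K_1(W_t)\gamma_t\le\theta_1(W_t)/4.$$
Put $k=\lfloor2/\gamma_0\rfloor+1$, and finally take $\sigma$ sufficiently small.

Suppose that $S$ has a $D$-embedding into $L_1$, but $L_1$ contains no $(D,\varepsilon)$-copy of $F$. Formula (8) gives (E1).

Assume the hypothesis of (E2). If $\mathbb E_V\beta(Q')\le\beta(Q)+\delta$, then (10), (11) and Markov's inequality show that each hypothesis of Lemma 9 fails with probability at most $1/4+o(1)$. Some $(x_0,y_0)$ then satisfies both, and Lemma 9 produces a copy of $F$.

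Hence $\mathbb E_V\beta(Q')>\beta(Q)+\delta$. Together with (9), this proves (E2), contradicting Lemma 5. Proposition 4 is proved. ∎
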